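\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\kfrak}{\mathfrak{k}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\slfrak}{\mathfrak{sl}}
\newcommand{\spfrak}{\mathfrak{sp}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ups}{\Upsilon}
\newcommand{\os}{\overline{s}}
\newcommand{\ot}{\otimes}
\newcommand{\ract}{\triangleleft}
\newcommand{\uqg}{U_q(\mathfrak{g})}
\newcommand{\uqpk}{U_q'(\mathfrak{k})}

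\begin{document}

\title[Braid group actions via an anti-involution]
{Braid group actions on coideal subalgebras via an anti-involution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37}
\keywords{Quantum symmetric pairs, braid groups, quasi $K$-matrix}

\begin{abstract}
We give a short proof of the theorem of Kolb and Pellegrini, conjectured by
Molev and Ragoucy, that $\Z^n\rtimes Br(\afrak_{n-1})$ acts on the coideal
subalgebra $U_q'(\spfrak_{2n})$. The construction applies to every Satake
diagram. It compares two anti-involutions of the quantized enveloping algebra.
It needs no presentation of the coideal subalgebra, no calculation in rank two,
and no computer.
\end{abstract}

\maketitle

\section{Introduction}
Let $\gfrak$ be a complex simple Lie algebra. Lusztig's automorphisms $T_i$ define
an action of the braid group $Br(\gfrak)$ on the quantized enveloping algebra
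$\uqg$ \cite{Lus93}. If $\kfrak$ is the fixed Lie subalgebra of an involution
$\theta$ of $\gfrak$, then Letzter's theory of quantum symmetric pairs provides a
coideal subalgebra $\uqpk$ of $\uqg$ which deforms $U(\kfrak)$ \cite{Let99}. This
subalgebra is usually not stable under the $T_i$. Nevertheless, Chekhov
\cite{Che07} and Molev and Ragoucy \cite{MR08} found a braid group action on
$U_q'(\mathfrak{so}_n)$. The symplectic counterpart was conjectured in
\cite[Conjecture 4.7]{MR08} and proved by Kolb and Pellegrini.

\begin{thm}[{\cite[Theorem 1.1]{KP11}}]\label{thm:MR}
The group $\Z^n\rtimes Br(\afrak_{n-1})$ acts on $U_q'(\spfrak_{2n})$ by algebra
automorphisms, and this action deforms the action of $(\Z/4\Z)^n\rtimes S_n$ on
$\spfrak_{2n}(\C)$.
\end{thm}

More generally, let $(X,\tau)$ be the Satake diagram of $\theta$ and let $\Sigma$
be the restricted root system. Kolb and Pellegrini conjectured that a semidirect
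product of braid groups $Br_X\rtimes Br(\Sigma,\theta)$ acts on $\uqpk$. They
established this in three cases:
\begin{itemize}
\item[(I)] $X=\emptyset$ and $\tau=\id$,
\item[(II)] $X=\emptyset$ and $\tau\neq\id$,
\item[(III)] $\gfrak=\slfrak_{2n}(\C)$, $X=\{1,3,\dots,2n-1\}$, and $\tau=\id$.
\end{itemize}
Case (III) is Theorem \ref{thm:MR}. Their proof prescribes the images of the
generators and checks the defining relations of $\uqpk$ and the braid relations
by computer.

After work of Dobson \cite{Dob20} and of Lu and Wang \cite{LW21}, the general
conjecture was proved by Wang and Zhang \cite{WZ23}. Up to rescaling, their
automorphisms are
\begin{equation}\label{eq:intro}
  \tau_i^-(b)=\Ups_i\,T_{r_i}^{-1}(b)\,\Ups_i^{-1},
\end{equation}
where $r_i$ is a simple reflection of the restricted Weyl group and $\Ups_i$ is a
quasi $K$-matrix of rank one. One has to show that the right hand side lies in the
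coideal subalgebra and that the braid relations hold. In \cite{WZ23} the first
point is verified type by type for the Satake diagrams of rank two. The second is
deduced from a factorization theorem for quasi $K$-matrices. The later treatment
of the case $X=\emptyset$ in \cite{CLPRW} also proceeds case by case.

In this paper we settle both points by a short uniform argument. For each Satake
diagram let $\cB$ be the coideal subalgebra defined in Subsection \ref{sec:qsp}.

\begin{thm}\label{thm:main}
The group $Br_X\rtimes Br(\Sigma,\theta)$ acts on $\cB$ by algebra automorphisms.
In the cases {\upshape(I), (II), (III)} a rescaling of generators identifies $\cB$
with the algebra $\uqpk$ of \cite{KP11}, and the action specializes to the
classical action on $\kfrak$.
\end{thm}

The key is an anti-involution $\varrho$ of $\uqg$ in terms of which the generators
of $\cB$ read $B_j=F_j+\varrho(F_j)$. On the rank one subalgebra of $\cB$ attached
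to $i$, it agrees with the map $b\mapsto\Ups_i\sigma(b)\Ups_i^{-1}$, where $\sigma$
is the standard anti-involution of $\uqg$. For $j$ outside the rank one subdiagram,
the coideal property allows us to write $T_{r_i}(F_j)=\sum_s a_sF_jb_s$ with
$a_s,b_s$ in this subalgebra. Applying the two maps to this equation and adding
the results gives
\[
  \tau_i^-(B_j)=\sum_s\varrho(b_s)B_j\varrho(a_s)\in\cB .
\]
Comparing $\varrho$ with $\sigma$ also shows that no nonzero element of $\cB$ has
strictly positive degree. This forces the braid relations.

Formula \eqref{eq:intro}, the choice of parameters, and the plan of treating the
two summands of $B_j$ separately are due to Wang and Zhang. The new ingredient is
$\varrho$, which explains why one expression serves for both summands. The quasi
$K$-matrix was introduced in \cite{BW18a} and constructed in general in
\cite{BK19}, \cite{AV22}. We include a proof of its existence, so that we quote
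only facts about Weyl groups and $\uqg$ itself. The construction of the action
works over any field containing $q^{1/2}$, with $q$ not a root of unity.

Section \ref{sec:prel} collects the facts we quote. Section \ref{sec:rho} introduces
$\varrho$ and the quasi $K$-matrix, and Section \ref{sec:action} constructs the
action. In Section \ref{sec:examples} we determine the classical limit and complete
the proofs of Theorems \ref{thm:MR} and \ref{thm:main}.

\section{Preliminaries}\label{sec:prel}
\subsection{Braid groups for symmetric pairs}\label{sec:weyl}
Let $\Phi$ be the root system of $\gfrak$, with simple roots $\alpha_i$ for $i\in I$,
Cartan matrix $(a_{ij})$, root lattice $Q$, Weyl group $W$, and length function
$\ell$. Short roots satisfy $(\alpha,\alpha)=2$. For $J\subseteq I$ we write
$\Phi_J$, $Q_J^+$, $W_J$ for the corresponding root system, positive cone, and
parabolic subgroup, and $w_J$ for the longest element of $W_J$. Define a linear map
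$d_J:Q\to\Z$ by $d_J(\alpha_j)=0$ for $j\in J$ and $d_J(\alpha_j)=1$ otherwise.

A Satake diagram consists of a subset $X\subset I$ and a diagram automorphism $\tau$
with $\tau^2=\id$ such that $w_X\alpha_l=-\alpha_{\tau(l)}$ for $l\in X$ and
\begin{equation}\label{eq:satake}
  \alpha_i(h_X)\in\Z\qquad\text{if } i=\tau(i)\notin X.
\end{equation}
Here $h_X$ is half the sum of the positive coroots of $\Phi_X$. The isometric
involution $\Theta=-w_X\tau$ of $Q$ fixes $\Phi_X$ pointwise. Put
\[
  \beta_i=\alpha_i-\Theta\alpha_i=\alpha_i+w_X\alpha_{\tau(i)},\qquad
  \Gamma=\sum_{i\notin X}\Z_{\ge0}\,\beta_i .
\]
The element $w_X\alpha_i-\alpha_i\in\Z\Phi_X$ is negated by $w_X$ and hence fixed by
$\tau$. Therefore $\beta_i=\beta_{\tau(i)}$, that is, $\Theta$ fixes
$\alpha_i-\alpha_{\tau(i)}$. The set $\Gamma$ is orthogonal to all $\Theta$-fixed
weights. We call $J\subseteq I$ \emph{admissible} if $\tau(J)=J\supseteq X$. In this
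case $d_J\circ\Theta=-d_J$.

For $i\in I$ define
\[
  J_i=X\cup\{i,\tau(i)\},\qquad
  r_i=\begin{cases}s_i&\text{if }i\in X,\\ w_{J_i}w_X&\text{if }i\notin X.\end{cases}
\]
We use the following facts from \cite[Theorem 5.9]{Lus76} and \cite[Section 2]{DK19}.
For $i\notin X$ the diagram automorphism $\pi_i=-w_{J_i}$ of $J_i$ preserves $X$.
Hence $r_i$ is an involution which commutes with $w_X$ and $\tau$ and permutes
$\{\alpha_l\,|\,l\in X\}$. The elements $r_i=r_{\tau(i)}$ for $i\notin X$ are Coxeter
generators of the Weyl group of $\Sigma$, and $\ell$ is additive along reduced words
in these generators.

Let $Br_X$ and $Br(\Sigma,\theta)$ be the braid groups of $W_X$ and of the Weyl group
of $\Sigma$. Denote their generators by $\os_i$, for $i\in X$ and $i\notin X$
respectively. In $Br_X\rtimes Br(\Sigma,\theta)$ one imposes
$\os_i\os_l=\os_{l'}\os_i$ for $i\notin X$, $l\in X$, and $r_i\alpha_l=\alpha_{l'}$.
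Call a word $(i_1,\dots,i_m)$ in $I$ \emph{additive} if
$\ell(r_{i_1}\cdots r_{i_m})=\sum_p\ell(r_{i_p})$. Every defining relation of the
semidirect product equates two additive words with the same product in $W$.

Let $e_i,f_i,h_i$ be Chevalley generators of $\gfrak$, and let $\omega$ be the
Chevalley involution. Put $\Ad(s_i)=\exp(\ad\,e_i)\exp(-\ad\,f_i)\exp(\ad\,e_i)$ and
define $\Ad(w)$ by means of a reduced expression. In the cases (I), (II), (III) one
has $\theta=\Ad(w_X)\tau\omega$, and the classical action on $\kfrak$ is
$\os_i\mapsto\Ad(r_i)$, see \cite[Section 2.1]{KP11}.

\subsection{Quantum groups}
Let $k$ be a field, let $q\in k^\times$ be not a root of unity, and fix
$q^{1/2}\in k$. We use the conventions of \cite{Jan96} for $U=\uqg$, its subalgebras
$U^\pm$, and its weight spaces $U_\mu$. Thus $q_i=q^{(\alpha_i,\alpha_i)/2}$ and
\[
  \Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(F_i)=F_i\ot K_i^{-1}+1\ot F_i .
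\]
Let $U_J$ be generated by $E_j,F_j,K_j^{\pm1}$ for $j\in J$, and put
$U_J^\pm=U_J\cap U^\pm$. The left and right adjoint actions are
$\ad(u)(x)=u_{(1)}xS(u_{(2)})$ and $y\ract u=S(u_{(1)})yu_{(2)}$. In particular,
\[
  \ad(E_l)(x)=E_lx-K_lxK_l^{-1}E_l,\qquad y\ract F_l=yF_l-F_lK_lyK_l^{-1}.
\]
The Lusztig automorphisms \cite[8.14]{Jan96} satisfy $T_i(K_\mu)=K_{s_i\mu}$,
$T_i(E_i)=-F_iK_i$, $T_i(F_i)=-K_i^{-1}E_i$ and, for $j\ne i$ and $m=-a_{ij}$,
\[
  T_i(E_j)=\sum_{s=0}^m(-q_i)^{-s}E_i^{(m-s)}E_jE_i^{(s)},\qquad
  T_i(F_j)=\sum_{s=0}^m(-q_i)^{s}F_i^{(s)}F_jF_i^{(m-s)}.
\]
They satisfy the braid relations, so $T_w$ is defined for $w\in W$. We write
$T_X=T_{w_X}$.

By a module we mean a finite dimensional $U$-module of type $1$. An \emph{operator}
is a family of linear endomorphisms, one for each module. We say that an operator has
$d_J$-degree $\ge n$ if all its weight components have weights $\mu$ with
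$d_J(\mu)\ge n$. We need four standard facts.
\begin{itemize}
\item[(U1)] The algebra $U$ embeds into the algebra of operators. The automorphism
$T_i$ is conjugation by an invertible operator, which acts on each $K_i$-eigenspace
of a module by an element of $U_{\{i\}}$ \cite[5.11, 8.6, 8.13]{Jan96}.
\item[(U2)] If $w\alpha_j>0$ then $T_w(E_j)\in U^+$. If $w\alpha_j=\alpha_l$ then
$T_w(E_j)=E_l$. The same holds for $F_j$ and $U^-$ \cite[8.20]{Jan96}.
\item[(U3)] The formula
\begin{equation}\label{eq:der}
  [F_i,x]=K_i^{-1}\partial_i(x)-\partial_i'(x)K_i
\end{equation}
defines linear maps $\partial_i,\partial_i':U^+\to U^+$. For $x\in U^+_\mu$ and
$z\in U^+_\nu$ one has
\[
  \partial_i(xz)=\partial_i(x)z+q^{(\alpha_i,\mu)}x\partial_i(z),\quad
  \partial'_i(xz)=q^{(\alpha_i,\nu)}\partial'_i(x)z+x\partial'_i(z).
\]
There are perfect pairings $U^-_{-\mu}\times U^+_\mu\to k$ with $\langle1,1\rangle=1$,
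$\langle F_iy,x\rangle=\langle y,\partial_ix\rangle$, and
$\langle yF_i,x\rangle=\langle y,\partial'_ix\rangle$ \cite[6.12--6.17, 8.30]{Jan96}.
\item[(U4)] If $x$ and $T_l^{-1}(x)$ lie in $U^+$ then $\partial_l'(x)=0$
\cite[38.1.6]{Lus93}, \cite[8.26]{Jan96}.
\end{itemize}

Define anti-involutions $\sigma$ and $\kappa$ of $U$ by
\begin{align*}
  \sigma(E_i)&=E_i,&\sigma(F_i)&=F_i,&\sigma(K_i)&=K_i^{-1},\\
  \kappa(E_i)&=-F_iK_i,&\kappa(F_i)&=-K_i^{-1}E_i,&\kappa(K_i)&=K_i .
\end{align*}
Equation \eqref{eq:der} gives $\partial_i\sigma=\sigma\partial_i'$. Moreover,
\begin{equation}\label{eq:Tinv}
  \sigma T_i\sigma=T_i^{-1}=\kappa T_i\kappa .
\end{equation}
The first equality is in \cite[8.14]{Jan96}. On $U_{\{i\}}$ it implies the second,
because there $\kappa=T_i\sigma$. For $j\neq i$, collecting the Cartan factors in the
above sums gives $\kappa T_i(F_j)=-K_{s_i\alpha_j}^{-1}T_i^{-1}(E_j)$ and
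$\kappa T_i(E_j)=-T_i^{-1}(F_j)K_{s_i\alpha_j}$, as required.

Let $\pi=-w_J$ be the diagram automorphism of a subset $J$, acting on $U_J$ by
permuting the generators. Writing $w_J=s_{\pi(j)}w$ with $w\alpha_j=\alpha_{\pi(j)}$,
one obtains from (U2) that
\begin{equation}\label{eq:longest}
  T_{w_J}\sigma=\kappa\pi\qquad\text{on }U_J .
\end{equation}
The next lemma is well known, compare \cite[Lemma 3.5]{Kol14}.

\begin{lem}\label{lem:ad}
Let $J\subset I$, $j\notin J$, and $w\in W_J$. Then $\partial'_lT_w(E_j)=0$ for all
$l\in J$. Moreover, $T_w(E_j)\in\ad(U_J^+)(E_j)$ and $T_w(F_j)\in F_j\ract U_J^-$.
\end{lem}
\begin{proof}
Put $x=T_w(E_j)\in U^+$ and let $l\in J$. If $\ell(s_lw)<\ell(w)$ then
$\partial_l'x=0$ by (U2) and (U4). Otherwise $T_w^{-1}(F_l)=\sigma T_{w^{-1}}(F_l)$
lies in $U_J^-$ and commutes with $E_j$. Then $[F_l,x]=0$, so again $\partial'_lx=0$.

By the Leibniz rule, $\partial'_l$ also vanishes on $N=\ad(U_J^+)(E_j)$. As
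$x\in U_J^+E_jU_J^+=NU_J^+$, we can write $x=\sum_a n_au_a$ with $n_a\in N$ and a
weight basis $\{u_a\}$ of $U_J^+$ containing $1$. Choose $u_a$ of maximal height with
$n_a\ne0$, and suppose that $u_a\neq1$. By (U3) some polynomial without constant term
in the $\partial'_l$, $l\in J$, sends $u_a$ to $1$ and kills the other $u_b$ which
occur. It sends $x$ to $n_a\neq0$, a contradiction. Hence $x\in N$.

The automorphism of $U$ given by $E_i\leftrightarrow F_i$ and $K_i\mapsto K_i^{-1}$
maps $N$ to $F_j\ract U_J^-$. It commutes with the $T_i$ up to a nonzero scalar on
each weight space. This gives the last claim.
\end{proof}

\subsection{Quantum symmetric pairs}\label{sec:qsp}
Let $H$ be the subalgebra of $U$ generated by $U_X$ and the $K_\lambda$ with
$\Theta\lambda=\lambda$. For $i\in I$ put
$c_i=q^{-(\alpha_i,\alpha_i+\Theta\alpha_i)/2}$ and
\[
  B_i=F_i-K_i^{-1}Z_i,\qquad
  Z_i=\begin{cases}0&\text{if }i\in X,\\ c_iT_X(E_{\tau(i)})&\text{if }i\notin X.\end{cases}
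\]
For admissible $J$ let $\cB_J$ be the algebra generated by $H$ and the $B_i$ with
$i\in J$, and put $\cB=\cB_I$. For $u\in U_X$ one has
\[
  \Delta(\ad(u)(E_j))=\ad(u)(E_j)\ot1+u_{(1)}K_jS(u_{(3)})\ot\ad(u_{(2)})(E_j).
\]
Since $K_i^{-1}K_{\tau(i)}\in H$, Lemma \ref{lem:ad} yields the coideal property in
the form
\begin{equation}\label{eq:coideal}
  \Delta(B_i)\in B_i\ot K_i^{-1}+1\ot F_i+H\ot K_i^{-1}\ad(U_X)(E_{\tau(i)})
  \qquad\text{for }i\notin X .
\end{equation}

\section{The anti-involution $\varrho$}\label{sec:rho}
\subsection{Definition and first properties}
Define a linear map $\gamma:U\to U$ by
\[
  \gamma(x)=q^{-(\mu,\mu+\Theta\mu)/2}K_{\mu+\Theta\mu}\,x\qquad\text{for }x\in U_\mu .
\]
The form $(\mu,\nu+\Theta\nu)$ is symmetric, so $\gamma$ is an algebra automorphism.
It commutes with $\tau$, and with $T_w$ whenever $w$ commutes with $\Theta$. The
relation $xK_\lambda=q^{-(\lambda,\mu)}K_\lambda x$ gives
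$\kappa\gamma\kappa=\gamma^{-1}$. Now define an anti-automorphism of $U$ by
\[
  \varrho=\gamma\,T_X\,\tau\,\kappa .
\]
It satisfies $\varrho(U_\mu)=U_{\Theta\mu}$ and $\varrho(K_\mu)=K_{-\Theta\mu}$.

\begin{lem}\label{lem:rho}
1) One has $\varrho^2=\id$ and $\varrho T_{r_i}=T_{r_i}^{-1}\varrho$ for all $i\in I$.\\
2) The maps $\varrho$ and $\sigma$ agree on $H$, and $B_i=F_i+\varrho(F_i)$ for
$i\notin X$. In particular, $\varrho$ fixes every $B_i$ and preserves every $\cB_J$.
\end{lem}
\begin{proof}
1) The maps $\gamma$, $T_X$, $\tau$ commute pairwise, and $\kappa$ conjugates each of
them to its inverse. Hence $\varrho^2=\id$. The automorphism $T_{r_i}$ commutes with
$\gamma$ and with $T_X\tau$. Indeed, $T_iT_X=T_XT_{\tau(i)}$ for $i\in X$, while
$T_{r_i}T_X=T_{w_{J_i}}=T_XT_{r_i}$ and $\tau(r_i)=r_i$ for $i\notin X$. As $r_i$ is an
involution, \eqref{eq:Tinv} gives the second claim.

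2) For every $i\in I$ one has
\[
  \varrho(F_i)=-\gamma\big(K_{\Theta\alpha_i}T_X(E_{\tau(i)})\big)
  =-c_iK_i^{-1}T_X(E_{\tau(i)}).
\]
For $i\notin X$ this is the claim. For $i\in X$ one has $c_i=q_i^{-2}$, and
\eqref{eq:longest} gives $\varrho(F_i)=q_i^{-2}K_i^{-1}F_iK_i=F_i$ and
$\varrho(E_i)=\gamma(K_i^{-1}E_iK_i^{-1})=E_i$. Finally,
$\varrho(K_\lambda)=K_\lambda^{-1}$ if $\Theta\lambda=\lambda$.
\end{proof}

\begin{lem}\label{lem:fund}
For all $i,j\in I$ one has $\partial_j'(Z_i)=\sigma(\partial_i'(Z_j))\in U_X^+$. This
element is zero unless $j=\tau(i)\notin X$.
\end{lem}
\begin{proof}
The vanishing follows from Lemma \ref{lem:ad} and from weights. Let
$j=\tau(i)\notin X$ and put
\begin{align*}
  P_{ij}&=\varrho(F_i)F_j-q^{(\alpha_i,\alpha_j)}F_j\varrho(F_i)=K_i^{-1}[F_j,Z_i]\\
  &=K_i^{-1}K_j^{-1}\partial_j(Z_i)-K_i^{-1}\partial'_j(Z_i)K_j .
\end{align*}
The first expression shows that $\varrho(P_{ij})=P_{ji}$. The last expression
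decomposes $P_{ij}$ in $K_i^{-1}K_j^{-1}H\oplus H$. This sum is direct by the triangular
decomposition, and $\varrho$ preserves both summands. Now compare the components in $H$,
where $\varrho=\sigma$.
\end{proof}

\subsection{The quasi $K$-matrix}
The proof of the next proposition is the recursion of \cite{BW18a} and \cite{BK19}.

\begin{prop}\label{prop:Ups}
There exist elements $\Ups_\mu\in U^+_\mu$ which commute with $H$, such that
$\Ups_0=1$, $\Ups_\mu=0$ for $\mu\notin\Gamma$, and for all $i\in I$
\begin{equation}\label{eq:rec}
  \partial_i(\Ups_\mu)=Z_i\Ups_{\mu-\beta_i},\qquad
  \partial'_i(\Ups_\mu)=\Ups_{\mu-\beta_i}\sigma(Z_i).
\end{equation}
\end{prop}
\begin{proof}
For $\mu=0$ and for $\mu\notin\Gamma$ all terms in \eqref{eq:rec} vanish. Let
$\mu\in\Gamma\setminus\{0\}$, so that $\mu$ has height at least two, and argue by
induction on the height. The right hand sides $A_i$ and $A_i'$ of \eqref{eq:rec} are
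already defined, and are zero for $i\in X$. The Leibniz rules give
\begin{align*}
  \partial'_j(A_i)&=Z_i\Ups_{\mu-\beta_i-\beta_j}\sigma(Z_j)
     +q^{(\alpha_j,\mu-\beta_i)}\partial_j'(Z_i)\Ups_{\mu-\beta_i},\\
  \partial_i(A'_j)&=Z_i\Ups_{\mu-\beta_i-\beta_j}\sigma(Z_j)
     +q^{(\alpha_i,\mu-\beta_j)}\Ups_{\mu-\beta_j}\sigma(\partial_i'(Z_j)).
\end{align*}
These are equal by Lemma \ref{lem:fund}, because $\beta_i=\beta_{\tau(i)}$ and
$\alpha_i-\alpha_{\tau(i)}$ is orthogonal to $\Gamma$.

Consider the free algebra on the symbols $F_i$. Define a linear form $\phi$ on its
component of weight $-\mu$ by $\phi(F_iy)=\langle y,A_i\rangle$. Then
\[
  \phi(F_iyF_j)=\langle y,\partial_j'A_i\rangle=\langle y,\partial_iA'_j\rangle
  =\langle F_iy,A_j'\rangle,
\]
so $\phi(yF_j)=\langle y,A'_j\rangle$ for all $y$. Hence $\phi$ kills $F_iy$ and $yF_j$
whenever $y$ lies in the ideal of quantum Serre relations.

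To see that $\phi$ descends to $U^-_{-\mu}$, it remains to consider a Serre relation
itself, so let $\mu=(1-a_{ij})\alpha_i+\alpha_j$ with $i\neq j$. Suppose that $j\notin X$.
Then $\mu\in\Gamma$ forces $i=\tau(j)$ and $\mu=\beta_i=\alpha_i+\alpha_j$. Hence
$Z_i=c_iE_j$ and $Z_j=c_iE_i$, so $\phi(F_iF_j-F_jF_i)=0$ as required. Suppose that
$j\in X$. Then $i=\tau(i)\notin X$, and $(\mu,\alpha_j)=0$ forces $a_{ij}=-1$. Thus
$\mu=\beta_i$ and $w_X\alpha_i=\alpha_i+\alpha_j$. Evaluation on $h_X$ gives
$\alpha_i(h_X)=-1/2$, which is excluded by \eqref{eq:satake}.

By (U3) we now have $\phi=\langle\cdot,\Ups_\mu\rangle$ for an element
$\Ups_\mu\in U_\mu^+$ which satisfies \eqref{eq:rec}. It commutes with the
$K_\lambda\in H$, and by \eqref{eq:der} with $F_l$ for $l\in X$. For any module $M$, its
image in the finite dimensional module $\mathrm{End}(M)$ is thus fixed by $\ad(K_l)$ and
killed by $\ad(F_l)$. It is therefore killed by $\ad(E_l)$, and $\Ups_\mu$ commutes with
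$E_l$ by (U1).
\end{proof}

By (U1) and the relation $\Theta\mu=-\mu$ for $\mu\in\Gamma$, each $\Ups_\mu$ is fixed
by $T_X$ and by $\gamma$. For admissible $J$ define an operator
\[
  \Ups_J=\sum_{\mu\in Q_J^+}\Ups_\mu .
\]
It is unipotent on each module and hence invertible. Note that $\Ups_X=1$.

\begin{cor}\label{cor:Ups}
Let $J$ be admissible.\\
1) For all $b\in\cB_J$ one has $\Ups_J\,\sigma(b)\,\Ups_J^{-1}=\varrho(b)$.\\
2) If $b\in\cB$ has $d_J$-degree $\ge1$ then $b=0$.
\end{cor}
\begin{proof}
1) Both sides are anti-multiplicative in $b$, and they agree on $H$. For $i\in J$,
Equations \eqref{eq:der} and \eqref{eq:rec} give
$[F_i,\Ups_J]=K_i^{-1}Z_i\Ups_J-\Ups_J\sigma(Z_i)K_i$. This says that
$B_i\Ups_J=\Ups_J\sigma(B_i)$.

2) By 1), the element $\varrho(b)=\Ups_I\sigma(b)\Ups_I^{-1}$ has $d_J$-degree $\ge1$.
On the other hand, all its weight components have negative $d_J$-degree because
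$d_J\circ\Theta=-d_J$. Hence $\varrho(b)=0$.
\end{proof}

\begin{rema}
Up to rescaling, $\kappa$ is the anti-involution $\wp$ of \cite[Section 4]{BW18b}, and the
restriction of $\varrho$ to $\cB$ is the anti-involution $\sigma^\imath$ of \cite{WZ23}.
There $\sigma^\imath$ is defined by the formula in Corollary \ref{cor:Ups}.1). What
matters for us is that it has a second extension, which maps $U$ to $U$ and exchanges the
two summands of $B_i$. Lemma \ref{lem:fund} is the fundamental lemma of quantum symmetric
pairs, for which other proofs are given in \cite{BK15}, \cite{BW21}, \cite{KY26}.
Corollary \ref{cor:Ups}.2) replaces the quantum Iwasawa decomposition of \cite{Let99}.
\end{rema}

\begin{rema}
In case (III) two of the above arguments can be skipped. Lemma \ref{lem:fund} is clear,
since $\partial_i'(Z_i)$ is a multiple of $E_{i-1}E_{i+1}$. No Serre relation has weight
in $-\Gamma$, since $\beta_i=\alpha_{i-1}+2\alpha_i+\alpha_{i+1}$ for even $i$.
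\end{rema}

\section{The braid group action}\label{sec:action}
\subsection{The automorphisms $\tau_i^-$}
For $i\in I$ define an injective algebra homomorphism from $\cB$ to the algebra of
operators by
\[
  \tau_i^-(b)=\Ups_{J_i}\,T_{r_i}^{-1}(b)\,\Ups_{J_i}^{-1}.
\]
For $i\in X$ this is the restriction of $T_i^{-1}$, which is known to preserve the coideal
subalgebra \cite[Theorem 4.2]{BW18b}. The proof below covers this case as well.

\begin{thm}\label{thm:action}
Let $i\in I$ and write $J=J_i$ and $r=r_i$.\\
1) The map $\tau_i^-$ is an algebra automorphism of $\cB$. It agrees with $T_r^{-1}$ on $H$,
and
\begin{equation}\label{eq:rankone}
  \tau_i^-(B_j)=\gamma T_X^2(B_{\tau\pi_i(j)})\qquad\text{for }j\in J\setminus X .
\end{equation}
2) For $j\notin J$ there exist finitely many $a_s,b_s\in\cB_J$ such that
\begin{equation}\label{eq:ab}
  T_r(F_j)=\sum_s a_sF_jb_s .
\end{equation}
For any such choice, $\tau_i^-$ and its inverse $\tau_i$ satisfy
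\begin{equation}\label{eq:ranktwo}
  \tau_i^-(B_j)=\sum_s\varrho(b_s)B_j\varrho(a_s),\qquad \tau_i(B_j)=\sum_s a_sB_jb_s .
\end{equation}
3) There is a group homomorphism $Br_X\rtimes Br(\Sigma,\theta)\to\Aut_{alg}(\cB)$ such that
$\os_j\mapsto\tau_j$ for all $j\in I$.
\end{thm}

\subsection{The proof of Theorem \ref{thm:action}}
For $i\notin X$ we have $T_r=T_X^{-1}T_{w_J}$. Hence \eqref{eq:Tinv}, \eqref{eq:longest}, and
Lemma \ref{lem:rho} give
\begin{equation}\label{eq:star}
  T_r^{-1}\varrho\,\sigma=\varrho\,T_r\,\sigma
  =\gamma T_X\tau\,\kappa T_X^{-1}\kappa\,\pi_i=\gamma T_X^2\,\tau\pi_i\qquad\text{on }U_J .
\end{equation}

\medskip
\noindent\emph{Step 1: the expression \eqref{eq:ab}.}
Let $j\notin J$ and $V=F_j\ract U_J$. By Lemma \ref{lem:ad} it suffices to show that $V$ is
contained in $M=\cB_JF_j\cB_J$. Note that $M\ract U_X\subseteq M$, because $U_X$ is a Hopf
subalgebra of $U$ contained in $\cB_J$. As $F_j\ract E_l=0$ for $l\in J$, we have
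$V=F_j\ract U_J^-$. Let $V_n$ be the component of $V$ of $d_X$-degree $-n$. Then $V_n=0$ for
$n\le0$ and $V_1=F_j\ract U_X^-\subseteq M$. For $n\geq 1$ the space $V_{n+1}$ is generated under
$\ract U_X$ by the elements $y\ract F_l$, where $y\in V_n$ is a weight vector and
$l\in J\setminus X$. The identity $yb=b_{(1)}(y\ract b_{(2)})$ and \eqref{eq:coideal} give
\begin{equation}\label{eq:lower}
  y\ract F_l\in yB_l-B_l\,K_lyK_l^{-1}+HV_{n-1}.
\end{equation}
By induction $V_n\subseteq M$ for all $n$.

\medskip
\noindent\emph{Step 2: the generators $B_j$ with $j\notin J$.}
The element $F_j$ commutes with $U_J^+$ and hence with $\Ups_J$. Apply $\sigma$ to \eqref{eq:ab}
and conjugate by $\Ups_J$. By \eqref{eq:Tinv} and Corollary \ref{cor:Ups}.1) the result is
\begin{equation}\label{eq:half1}
  \Ups_J\,T_r^{-1}(F_j)\,\Ups_J^{-1}=\sum_s\varrho(b_s)F_j\varrho(a_s).
\end{equation}
Applying $\varrho$ to \eqref{eq:ab} instead, we obtain
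\begin{equation}\label{eq:half2}
  T_r^{-1}(\varrho(F_j))=\sum_s\varrho(b_s)\varrho(F_j)\varrho(a_s).
\end{equation}
The element \eqref{eq:half2} commutes with $\Ups_J$. For $i\in X$ this is trivial. For
$i\notin X$ it commutes with $T_r^{-1}\varrho(U_J^+)$, which equals $\gamma T_X^2(U_J^+)$ by
\eqref{eq:star} and so contains $\Ups_\mu$ for all $\mu\in Q_J^+$. The sum of \eqref{eq:half1} and
\eqref{eq:half2} is therefore the first formula in \eqref{eq:ranktwo}. In particular,
$\tau_i^-(B_j)\in\cB$.

\medskip
\noindent\emph{Step 3: the subalgebra $\cB_J$.}
The automorphism $T_r$ preserves $H$, which commutes with $\Ups_J$. Hence $\tau_i^-=T_r^{-1}$ on
$H$. For $i\in X$ this shows that $\tau_i^-(\cB_J)=\cB_J$.

Let $i\notin X$. For $l\in X$ and $j\notin X$, Step 2 gives $T_l^{-1}(B_j)\in HB_jH$. Applying
$\varrho$ gives $T_l(B_j)\in HB_jH$. Moreover, $\gamma(H)=H$ and
$\gamma(B_j)=c_jK_{\alpha_j+\Theta\alpha_j}^{-1}B_j$. Thus $\gamma T_X^2$ restricts to an
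automorphism of $\cB_J$ which preserves $H$. For $j\in J\setminus X$, Equation \eqref{eq:star}
now shows that
\[
  b:=T_r\sigma(B_j)=\varrho\big(\gamma T_X^2(B_{\tau\pi_i(j)})\big)\in\cB_J .
\]
Hence $\tau_i^-(B_j)=\Ups_J\sigma(b)\Ups_J^{-1}=\varrho(b)$, which is \eqref{eq:rankone}. It follows
that $\tau_i^-(\cB_J)=\cB_J$. Together with Step 2 this gives $\tau_i^-(\cB)\subseteq\cB$.

\medskip
\noindent\emph{Step 4: the inverse.}
Let $j\notin J$ and put
\[
  b=\sum_sa_sB_jb_s=T_r(F_j)+\sum_sa_s\varrho(F_j)b_s\in\cB .
\]
The map $x\mapsto\Ups_JT_r^{-1}(x)\Ups_J^{-1}$ preserves $d_J$-degrees and sends $T_r(F_j)$ to $F_j$.
Hence $\tau_i^-(b)-B_j\in\cB$ has $d_J$-degree $1$, and it vanishes by Corollary \ref{cor:Ups}.2).
Thus $\tau_i^-$ is surjective. This completes the proof of 1) and 2).

\medskip
\noindent\emph{Step 5: the braid relations.}
Let $(i_1,\dots,i_m)$ be an additive word with product $w\in W$. Moving the Lusztig operators to the
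right, we obtain
\[
  \tau^-_{i_1}\cdots\tau^-_{i_m}(b)=Y\,T_{w^{-1}}^{-1}(b)\,Y^{-1},\qquad Y=Y_1\cdots Y_m,
\]
where $Y_p=T_{r_{i_1}}^{-1}\cdots T_{r_{i_{p-1}}}^{-1}(\Ups_{J_{i_p}})$. We claim that $Y_p-1$ has
$d_X$-degree $\ge2$. Write $j=i_p$ and $u=r_{i_1}\cdots r_{i_{p-1}}$. If $j\in X$ then $Y_p=1$.
Otherwise the weights of $Y_p-1$ are positive multiples of $u\beta_j$. The two summands $\alpha_j$ and
$w_X\alpha_{\tau(j)}$ of $\beta_j$ are positive roots outside $\Phi_X$ which $r_j$ makes negative. As
$\ell(ur_j)=\ell(u)+\ell(r_j)$ and $u\Phi_X=\Phi_X$, their images under $u$ are again positive roots
outside $\Phi_X$. Hence $d_X(u\beta_j)\ge2$, which proves the claim.

The automorphisms given by two additive words with the same product therefore differ by conjugation
with an operator $g$ such that $g-1$ has $d_X$-degree $\ge2$. Each generator $b$ of $\cB$ has
$d_X$-degree $\ge-1$. So $gbg^{-1}-b\in\cB$ has $d_X$-degree $\ge1$, and it vanishes by Corollary
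\ref{cor:Ups}.2). Thus $\tau^-_{i_1}\cdots\tau^-_{i_m}$ depends only on $w$. Taking inverses gives the
same statement for the $\tau_j$. By Subsection \ref{sec:weyl} this proves 3).\qed

\section{The example classes (I), (II), and (III)}\label{sec:examples}
In these three cases, the algebra $\uqpk$ of \cite{KP11} is generated by $H$ and the elements
\[
  B_j'=F_j-K_j^{-1}T_X(E_{\tau(j)})\qquad\text{for }j\notin X .
\]
If $j=\tau(j)\notin X$ then $c_j=1$ in the cases (I) and (II), and $c_j=q^{-1}$ in case (III). Hence we
can choose powers $t_j$ of $q^{1/2}$ such that $t_j=1$ for $j\in X$ and $t_jt_{\tau(j)}=c_j^{-1}$ for
$j\notin X$. Let $\psi$ be the automorphism of $U$ given by $E_j\mapsto t_jE_j$,
$F_j\mapsto t_j^{-1}F_j$, and $K_j\mapsto K_j$. It fixes $H$ pointwise and maps $B_j$ to $t_j^{-1}B_j'$.
Thus it transports the action of Theorem \ref{thm:action} to $\uqpk$. As $\psi$ commutes with $T_l$ for
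$l\in X$, the generator $\os_l$ still acts by $T_l$.

\subsection{The classical limit}
Let $k=\C(q^{1/2})$, and let $A$ be the local ring at $q^{1/2}=1$, with maximal ideal $\mfrak$. Let $U_A$
be the $A$-algebra generated by all $E_i$, $F_i$, $K_i^{\pm1}$, and $(K_i-1)/(q-1)$. Recall that
$U_A/\mfrak U_A\cong U(\gfrak)$, see for instance \cite[Section 10]{Kol14}. The $T_i$ preserve $U_A$ and
specialize to $\Ad(s_i)$. The map $\psi$ specializes to the identity, and $B_j$ and $B_j'$ specialize to
$f_j+\theta(f_j)$.

\begin{prop}\label{prop:limit}
In the cases {\upshape(I), (II), (III)} one has $\tau_i^{\pm1}(b)\in T_{r_i}^{\pm1}(b)+\mfrak U_A$ for all
$b\in\cB\cap U_A$. Hence $\tau_i$ specializes to $\Ad(r_i)$.
\end{prop}
\begin{proof}
By the definition of $\tau_i^-=\tau_i^{-1}$ it suffices to show that $\Ups_\mu\in\mfrak U_A$ for all
$\mu\neq0$. We use induction on the height. For $j\notin X$ the elements $Z_j$ and $\sigma(Z_j)$ have the
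same specialization, namely $e_{\tau(j)}$ in the cases (I) and (II) and $[e_{j-1},[e_{j+1},e_j]]$ in case
(III). Hence for all $j\in I$
\[
  [F_j,\Ups_\mu]=K_j^{-1}Z_j\Ups_{\mu-\beta_j}-\Ups_{\mu-\beta_j}\sigma(Z_j)K_j\in\mfrak U_A .
\]
Suppose that $\Ups_\mu\notin\mfrak U_A$. Then $(q^{1/2}-1)^m\Ups_\mu$, for some $m\ge0$, specializes to a
nonzero element of $U(\gfrak)$ of weight $\mu$ which commutes with all $f_j$. The adjoint action on
$U(\gfrak)$ is locally finite, so $(\mu,\alpha_j)\le0$ for all $j$. This is impossible for
$\mu\in Q_I^+\setminus\{0\}$.
\end{proof}

Theorem \ref{thm:action} and Proposition \ref{prop:limit} prove Theorem \ref{thm:main}.

\subsection{The action on $U_q'(\spfrak_{2n})$}
In case (III) one has $\uqpk=U_q'(\spfrak_{2n})$, $Br_X=\Z^n$, and
$Br(\Sigma,\theta)=Br(\afrak_{n-1})$. For even $i$ the element $r_i=s_is_{i-1}s_{i+1}s_i$ exchanges
$\alpha_{i-1}$ and $\alpha_{i+1}$ and fixes the other simple roots of $\Phi_X$. So $Br(\afrak_{n-1})$ acts
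on $\Z^n$ by permutations. Classically, $\Ad(s_l)^4=\id$ for odd $l$, and $\Ad(r_i)$ is conjugation by the
permutation matrix which exchanges two adjacent $2\times2$ blocks. This is the action of
$(\Z/4\Z)^n\rtimes S_n$ on $\spfrak_{2n}(\C)$. Hence Theorem \ref{thm:MR} is case (III) of Theorem
\ref{thm:main}.

We conclude by writing out the action. Keep the notation $\tau_i$, $\tau_i^-$ for the automorphisms
transported by $\psi$, and put $[a,b]_q=ab-qba$.

\begin{cor}\label{cor:formulas}
In case {\upshape(III)} let $i$ be even. Then $\tau_i$ acts on the generators $E_l$, $F_l$, $K_l^{\pm1}$
with $l$ odd by exchanging the indices $i-1$ and $i+1$. It fixes $B_j'$ for even $j$ with $|j-i|>2$, and
\begin{align}
  \tau_i(B'_{i\pm2})&=q^{-1/2}\,[[B'_{i\pm2},F_{i\pm1}]_q,B'_i]_q,\label{eq:III1}\\
  \tau_i^-(B'_i)&=q^{-1}K_{i-1}K_{i+1}\,T_{i-1}^2T_{i+1}^2(B'_i).\label{eq:III2}
\end{align}
\end{cor}
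\begin{proof}
The first two claims follow from (U2) and Theorem \ref{thm:action}. Put $y=[F_{i\pm2},F_{i\pm1}]_q$. Then
$T_{r_i}(F_{i\pm2})=[y,F_i]_q=y\ract F_i$, which equals $[y,B_i]_q$ by \eqref{eq:lower} with $n=1$. As
$\psi(B_j)=q^{-1/2}B_j'$ for even $j$, Equation \eqref{eq:ranktwo} gives \eqref{eq:III1}. Equation
\eqref{eq:III2} is \eqref{eq:rankone}, because $c_i=q^{-1}$ and
$\alpha_i+\Theta\alpha_i=-\alpha_{i-1}-\alpha_{i+1}$.
\end{proof}

\begin{rema}
For $l=i\pm1$ one has $K_lT_l^2(B'_i)=(q-q^{-1})[B'_i,F_l]_qE_l-q^2B'_iK_l$. Applying this twice turns
\eqref{eq:III2} into the expression with four terms in \cite[Section 5.1]{KP11}. Formula \eqref{eq:III1}
appears there as well. So the action constructed here is the one found by Kolb and Pellegrini.
\end{rema}

\end{document}
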